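\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\kappa}
\newcommand{\n}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}

\title{Infinitesimal rigidity of cone-manifolds\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

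\maketitle

\begin{abstract}
Mazzeo and Montcouquiol proved that a closed hyperbolic cone-$3$-manifold with cone angles less than $2\pi$ has no nontrivial first-order deformation fixing these angles, and that in the Euclidean case such a deformation fixes the links of the vertices. This contains the infinitesimal Stoker conjecture for convex polyhedra in both geometries. We give a short proof of the whole theorem. An integral identity and an orthogonal projection reduce it to the absence of imaginary eigenvalues for the div--curl operator. That follows from a gradient bound for one scalar equation, which we obtain from the maximum principle and the fact that shortest paths avoid the singular locus. The proof uses no separation of variables, asymptotic expansions or spectral theory of the links.
\end{abstract}

\section{Introduction}

In 1968 Stoker \cite{Stoker} asked whether the dihedral angles of a convex Euclidean polyhedron determine the angles of its faces. In hyperbolic space the corresponding question is whether they determine the polyhedron itself. Both questions have first-order versions, whose spherical analogue is false by an example of Schlenker \cite{Schlenker}. Two copies of a convex polyhedron, glued along their boundaries, form a cone-manifold with cone angles less than $2\pi$, and it was in this larger class that Mazzeo and Montcouquiol \cite{MM} answered the first-order questions.

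\begin{Thm}[Mazzeo--Montcouquiol]\label{thm:main}
Consider an angle-preserving infinitesimal deformation of a closed three-dimensional cone-manifold $M$ whose cone angles all lie in $(0,2\pi)$. If $M$ is hyperbolic, the deformation is trivial. If $M$ is Euclidean, it induces the trivial deformation of the spherical link of each vertex.

Consequently, a first-order deformation of a convex polyhedron which fixes the dihedral angles is a rigid motion in the hyperbolic case, and fixes the angles of the faces in the Euclidean case.
\end{Thm}

The hyperbolic statement had been proved by Hodgson and Kerckhoff \cite{HK} in the absence of vertices, and by Wei\ss{} \cite{Weiss1} for cone angles at most $\pi$. Wei\ss{} \cite{Weiss2} also treated the general hyperbolic case, independently of \cite{MM}. The bound $2\pi$ cannot be dropped \cite{Izmestiev}. The proofs in \cite{MM} and \cite{Weiss2} construct a harmonic representative of the deformation, and most of the work goes into controlling it along the edges and at the vertices, so that a Bochner formula can be integrated. For this, \cite{MM} uses the edge calculus and polyhomogeneous expansions, and \cite{Weiss2} uses eigenfunction decompositions of model operators.

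Much has since been learned about polyhedra. The Euclidean Stoker conjecture now has proofs by Wang and Xie \cite{WX}, by Bi \cite{Bi}, and by Gortler, Theran and Winter \cite{GTW}. Winter \cite{Winter} gave a short finite-dimensional proof of its infinitesimal version in all dimensions, based on the spectral properties of the Izmestiev matrix. These results concern convex Euclidean polytopes, and so cover only the last assertion of Theorem~\ref{thm:main}. The recent preprint of Li and Xiang \cite{LX} on the global hyperbolic problem takes Theorem~\ref{thm:main} as an input.

Our purpose is to prove all of Theorem~\ref{thm:main} by elementary means. We never construct a harmonic representative. Instead we integrate by parts first, on representatives which are explicit near the singular locus. This shows that the $L^2$ norm of the deformation, or of its rotational part in the Euclidean case, equals the norm of a pair $(f,v)$ consisting of a function and a vector field. We then minimize that norm. The limiting pair lies in $L^2$ and is an eigenvector, or zero, for the operator
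\[
\calD(f,v)=(\dv v,\ \curl v-\n f),
\]
with eigenvalue $-2i$ in the hyperbolic case and $0$ in the Euclidean case. All we need is that $\calD$ has no eigenvalue $\pm 2i$ in $L^2$. We deduce this from a gradient bound for the scalar equation $4\varphi-\Delta\varphi=\psi$, proved by a maximum principle which makes no distinction between edges and vertices.

The ingredients have the following sources. The integral identity is a form of the Bochner formula of Calabi, Weil and Matsushima--Murakami \cite{MaMu}, in the three-dimensional formalism of \cite{HK}. The statement about $\calD$ is in substance contained in Wei\ss{}'s analysis of the Hodge--Dirac operator \cite{Weiss1,Weiss2}. The idea that the singularities of a div--curl system come from the scalar Laplacian is familiar from Maxwell's equations \cite{BS,CD}. Gradient bounds on singular spaces of this kind are known by other methods \cite{Mondello,BKMR}, and the two-point maximum principle is a standard tool on smooth manifolds, see \cite{Andrews}. What we contribute is the reduction by minimization, which needs no regularity of the minimizer at the singular locus, and the short proof of the statement about $\calD$.

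Section~\ref{sec:geom} establishes two geometric facts about the regular part of a cone-manifold. Section~\ref{sec:def} describes infinitesimal deformations and restates the theorem in cohomological terms. The analysis is in Section~\ref{sec:an}, and Section~\ref{sec:rig} completes the proof. Apart from the usual description of deformations by their holonomy, we use only textbook results: elliptic theory on smooth compact domains, Poincar\'e duality, and von Neumann's criterion for self-adjointness.

\section{Geometry of the regular part}\label{sec:geom}

\subsection*{Local models}

Throughout, $M$ is a closed, connected three-dimensional cone-manifold of curvature $\K\in\{0,-1\}$, with cone angles in $(0,2\pi)$. As in \cite{MM}, it is oriented. We write $\sn r=r$, $\cs r=1$ if $\K=0$, and $\sn r=\sinh r$, $\cs r=\cosh r$ if $\K=-1$.

On a small ball about any point of $M$ the metric is
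\[
g=dr^2+\sn^2 r\; g_N ,
\]
where the \emph{link} $N$ is a closed, connected, oriented spherical cone-surface. Near a cone point of angle $\alpha$ we have $g_N=d\tau^2+\sin^2\tau\,d\theta^2$ with $\theta\in\R/\alpha\Z$. By the Gauss--Bonnet formula, $N$ is a topological sphere. The singular locus $\Sigma$ is a finite graph, which may have closed edges. The link has two cone points at an interior point of an edge, and at least three at a vertex. Along an edge,
\[
g=d\rho^2+\sn^2\rho\;d\theta^2+\cs^2\rho\;dy^2,\qquad \theta\in\R/\alpha\Z ,
\]
and the two coordinate systems are related by $\sn\rho=\sn r\,\sin\tau$. A circle on which $\rho$ and $y$ are constant is a \emph{meridian}.

Unless stated otherwise, functions and tensors are defined and smooth on $M_\reg=M\setminus\Sigma$, integrals are over $M_\reg$, and $C^\infty_0$ refers to compact support in $M_\reg$. We write $\la\cdot,\cdot\ra$ for the pointwise inner product, Hermitian on complex tensors, and $\|\cdot\|$ for the $L^2$ norm. The cross product is extended complex bilinearly. Our Laplacian is $\Delta=\dv\n$. Partitions of unity on $M$ are built from radial bump functions on small balls, so they are smooth on $M_\reg$ with bounded gradient.

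\subsection*{Shortest paths}

The next fact is the main use of the angle hypothesis. It is well known, and holds in all Alexandrov spaces \cite{Petrunin}, but here it has a direct proof.

\begin{Prop}\label{pr:convex}
A shortest path in $M$ between two regular points lies in $M_\reg$.
\end{Prop}

\begin{proof}
If a shortest path passes through the apex of a cone, its two directions there are at distance at least $\pi$ in the link. Otherwise they bound a sector of angle less than $\pi$, in which the corner can be cut. In particular, since the cone angles are less than $2\pi$, no shortest path in a link $N$ has a cone point in its interior.

Suppose that a shortest path between regular points of $M$ meets $\Sigma$, and let $N$ be the link of its first singular point. The backward direction is a regular point $\xi\in N$, and by the above there is a point $\eta\in N$ at distance exactly $\pi$ from $\xi$. The initial directions of the shortest paths from $\xi$ to $\eta$ form a nonempty closed subset of the unit circle at $\xi$. This subset is also open. Indeed, any such path is the central arc of a thin spherical lune, isometrically immersed in $N$ with its tips at $\xi$ and $\eta$, and this lune is swept out by paths of length $\pi$. Hence every geodesic from $\xi$ reaches $\eta$ at time $\pi$, and meets no cone point earlier.

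Now take a cone point other than $\eta$. A shortest path from $\xi$ to it must have $\eta$ in its interior, so $\eta$ is regular. Replacing the part before $\eta$ by a different geodesic from $\xi$ gives a shortest path with a corner at a regular point, which is impossible.
\end{proof}

\subsection*{An exhaustion function}

\begin{Prop}\label{pr:G}
There are a smooth proper function $G:M_\reg\to[0,\infty)$ and a constant $C_0>0$ with $\Delta G\le C_0$. There are also functions $\chi_j\in C^\infty_0$ with $0\le\chi_j\le1$, $\chi_j\to1$ pointwise, and $\|d\chi_j\|\to0$.
\end{Prop}

\begin{proof}
On the regular part of each vertex link $N$ choose a smooth function $G_N$ equal to $-\log\sin\tau$ near the cone points. There $\Delta_NG_N=1$, so $\Delta_NG_N\le A$ for some $A>0$. Since $\sn\rho=\sn r\sin\tau$, there is a smooth function $G_0$ on $M_\reg$ which equals $-\log\sn\rho$ near each interior point of an edge, and $-\log\sn r+G_N$ near each vertex. The formul\ae{} for the metric give
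\[
\Delta(-\log\sn\rho)=2\K,\qquad
\Delta(-\log\sn r)=2\K-\frac1{\sn^2r},\qquad
\Delta G_N=\frac{\Delta_NG_N}{\sn^2r}.
\]
At each vertex add to $G_0$ the function $-A\log\sn r$, multiplied by a radial cutoff. The sum tends to $+\infty$ at $\Sigma$. Its Laplacian is bounded above near every point of $M$, hence globally. Adding a constant gives $G$.

Let $\chi_j=\chi(G/j)$, where $\chi:\R\to[0,1]$ is smooth, equals $1$ near $0$, and vanishes on $[1,\infty)$. The function $(j-G)_+$ is Lipschitz with compact support, so
\[
\int_{\{G<j\}}|dG|^2=\int (j-G)_+\,\Delta G\le j\,C_0\operatorname{vol}(M).
\]
Therefore $\|d\chi_j\|^2=O(1/j)$.
\end{proof}

\section{Infinitesimal deformations}\label{sec:def}

\subsection*{The bundle of Killing fields}

We recall the standard formalism, for which see \cite{HK} or \cite[\S2]{Montcouquiol}. An \emph{infinitesimal deformation} of $g$ is a symmetric $2$-tensor $h$ such that $g+th$ has curvature $\K$ to first order in $t$. In dimension three this is the linearized Einstein equation. The deformation is \emph{trivial} if $h=\calL_ug$ for a vector field $u$ on $M_\reg$.

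The bundle $E=TM_\reg\oplus TM_\reg$ has the flat connection
\[
D_X(u,w)=(\n_Xu+X\times w,\ \n_Xw+\K\,X\times u).
\]
Its local parallel sections are the pairs $(u,\frac12\curl u)$ with $u$ a Killing field. An $E$-valued $1$-form is a pair $\omega=(a,b)$ of endomorphism fields, called its translational and rotational parts. For an endomorphism field $a$ define
\[
(\Curl a)(X\times Y)=(\n_Xa)Y-(\n_Ya)X,\qquad Ta=(\tr a)I-a^{\top}.
\]
The operator $T$ is symmetric and invertible, since it acts by $2$, $1$ and $-1$ on the scalar, skew and trace-free symmetric parts. Using $aX\times Y+X\times aY=(Ta)(X\times Y)$, we see that $\omega$ is closed if and only if
\begin{equation}\label{eq:closed}
\Curl a+Tb=0,\qquad \Curl b+\K\,Ta=0 .
\end{equation}

These are Cartan's structure equations, linearized for the coframe $I+ta$ and the connection $\n_X+t\,(bX)\times$. The first says that the torsion vanishes, and determines $b$ from $a$. The second says that the curvature remains $\K$. Thus a closed form gives a deformation $h=a+a^\top$, and every deformation arises in this way, with $a=h/2$. The exact form $D(u,w)$ gives $h=\calL_ug$. Conversely, if $h=\calL_ug$, then $a-\n u$ is skew. For a suitable $w$ the translational part of $\omega-D(u,w)$ is then zero, and so is its rotational part by \eqref{eq:closed}.

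Deformations modulo trivial ones therefore form the space $H^1(M_\reg;E)$. Integration along loops identifies it with the cohomology of $\pi_1(M_\reg)$ with coefficients in the Killing fields of the model space. Under this identification, the class of a deformation is the derivative of the holonomy representation.

\subsection*{Angle-preserving deformations}

Let $B_p$ be a small ball about a vertex $p$, with link $N$. Over $B_p\setminus\Sigma$, the infinitesimal rotations about $p$ form a flat subbundle $E_p\subset E$. It is the radial pullback of the bundle of local Killing fields of $N_\reg$. It has a flat complement, consisting of the infinitesimal translations through $p$. Hence cohomology with coefficients in $E_p$ injects into cohomology with coefficients in $E$, both on $B_p\setminus\Sigma$ and on any meridian in it.

\begin{Def}\label{def:ap}
A class in $H^1(M_\reg;E)$ is an angle-preserving deformation of the cone-manifold $M$ if
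\begin{itemize}
\item[(i)] its restriction to each meridian is zero, and
\item[(ii)] for each vertex $p$, its restriction to $B_p\setminus\Sigma$ is a class $c_p$ with coefficients in $E_p$.
\end{itemize}
The class $c_p$ is the induced deformation of the link of $p$.
\end{Def}

This includes all the deformations considered in \cite{MM}. Near $\Sigma$ these are, up to a Lie derivative, derivatives of families of cone metrics with a fixed singular graph and stationary cone angles. If we normalize the developing maps of such a family so that a given edge stays on a fixed line, the holonomy of its meridian is the rotation about this line through the cone angle. It is stationary, which gives (i). If we normalize them so that $p$ stays at a fixed point, the holonomy of $B_p\setminus\Sigma$ stays in the stabilizer of this point, which gives (ii).

\begin{Prop}\label{pr:rep}
Every angle-preserving class has a representative $\omega=(a,b)$ with $a$ bounded and $b\in L^2$.
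\end{Prop}

\begin{proof}
Take the balls $B_p$ to be disjoint, and regard $c_p$ as a class on $N_\reg$. By (i), a representative of it is exact on punctured discs about the cone points. After subtracting the differentials of cut-off primitives, it has compact support in $N_\reg$. Let $\omega_p$ be its radial pullback to $B_p\setminus\Sigma$. A bounded $1$-form on $N$ pulls back to one of norm $O(1/r)$, and a rotation about $p$ has $|u|=O(r)$ and $|w|=O(1)$. So the translational part of $\omega_p$ is bounded, and its rotational part is $O(1/r)$, hence in $L^2$.

Complete the $B_p$ to a finite open cover $\{B_k\}$ of $\Sigma$ by adding small balls, centred on edges, which miss the supports of the $\omega_p$. On each added ball put $\omega_k=0$. Its regular part retracts onto a meridian, so the class vanishes there by (i). Thus any representative $\omega'$ of the class satisfies $\omega'=\omega_k+Ds_k$ on $B_k\setminus\Sigma$ for some sections $s_k$. The differences $s_l-s_k$ are parallel on the overlaps.

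Choose functions $\beta_k$ from a partition of unity, with compact support in $B_k$ and with sum $1$ near $\Sigma$. Set $\omega=\omega'-D\big(\sum\beta_ks_k\big)$. Near a point of $\Sigma\cap B_l$,
\[
\omega=\omega_l+\sum_k d\beta_k\otimes(s_l-s_k).
\]
A parallel section of $E$ over the regular part of a small ball is bounded, because $D-\n$ is bounded and this set has finite intrinsic diameter. So the last sum is bounded near that point, and the claim follows by compactness of $M$.
\end{proof}

We can now state the result in the form in which we prove it.

\begin{Thm}\label{thm:coh}
Let $\omega=(a,b)$ represent an angle-preserving class. If $\K=-1$, then $\omega$ is exact. If $\K=0$, then $b=\n w$ for a vector field $w$ on $M_\reg$; equivalently, the linear part of the holonomy is stationary up to conjugation.
\end{Thm}

\section{Analysis of the div--curl operator}\label{sec:an}

The operator $\calD(f,v)=(\dv v,\curl v-\n f)$ acts on pairs consisting of a complex function and a complex vector field. It is symmetric on $C_0^\infty$. Its square is the Hodge Laplacian on functions and $1$-forms, so it is elliptic. The only analytic result needed for Theorem~\ref{thm:coh} is the following, in which derivatives are understood as distributions on $M_\reg$.

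\begin{Thm}\label{thm:dirac}
If $U\in L^2$ and $\calD U=\pm2i\,U$, then $U=0$. Consequently, whenever $U$ and $\calD U$ lie in $L^2$, there are $U_j\in C^\infty_0$ with $U_j\to U$ and $\calD U_j\to\calD U$ in $L^2$.
\end{Thm}

\subsection*{Integration by parts}

We need two cases of the $L^2$ Stokes theorem, cf.\ \cite{Cheeger}. For the second we use the usual argument for Lipschitz manifolds, cf.\ \cite{Teleman}.

\begin{Prop}\label{pr:stokes}
Let $Y$ and $v$ be smooth complex vector fields on $M_\reg$.
\begin{itemize}
\item[(a)] If $Y\in L^2$ and $\dv Y\in L^1$, then $\int\dv Y=0$.
\item[(b)] If $v$ and $\curl v$ lie in $L^2$, then $\int\la\curl v,v\ra$ is real.
\end{itemize}
\end{Prop}

\begin{proof}
For (a), note that $\big|\int\chi_j\dv Y\big|=\big|\int d\chi_j(Y)\big|\le\|d\chi_j\|\,\|Y\|\to0$.

For (b), we first observe that a small ball in $M$ admits a bi-Lipschitz chart onto a ball in $\R^3$ which is a diffeomorphism off $\Sigma$. Indeed, using $(\tau,2\pi\theta/\alpha)$ as polar coordinates at each cone point makes the link a smooth surface, on which $g_N$ is comparable to a smooth metric. This surface is diffeomorphic to $\Sph^2$, and we extend such a diffeomorphism radially.

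Let $\nu$ be the $1$-form dual to $v$. In such a chart $\nu$ and $d\nu$ lie in $L^2$. The forms $\chi_j\nu$ are smooth on the whole Euclidean ball, and
\[
\chi_j\nu\to\nu,\qquad d(\chi_j\nu)=\chi_j\,d\nu+d\chi_j\wedge\nu\to d\nu\qquad\text{in }L^1 .
\]
So $d\nu$ is the distributional differential of $\nu$ on the whole ball. The mollifications of $\nu$ therefore converge to $\nu$ locally in $L^2$, together with their differentials. The same holds for $\beta\nu$, if $\beta$ belongs to a partition of unity and has compact support in the chart. Stokes' formula for the mollified forms gives, in the limit,
\[
\int d(\beta\nu)\wedge\bar\nu=\int\beta\nu\wedge d\bar\nu .
\]
Summing over the partition of unity shows that $\int d\nu\wedge\bar\nu=\int\la\curl v,v\ra$ equals its complex conjugate.
\end{proof}

\subsection*{A gradient bound}

\begin{Prop}\label{pr:lip}
For each real $\psi\in C_0^\infty$, the equation $4\varphi-\Delta\varphi=\psi$ has a smooth real solution on $M_\reg$ such that $\varphi$ and $\n\varphi$ are bounded.
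\end{Prop}

\begin{proof}
Solve the equation with zero boundary values on an exhaustion of $M_\reg$ by smooth compact domains. By the maximum principle the solutions are bounded by $\frac14\max|\psi|$. By interior estimates a subsequence converges to a bounded smooth solution $\varphi$.

Put $L=\frac12\max|\n\psi|$. For $\e>0$ the function
\[
Z(x,y)=\varphi(x)-\varphi(y)-L\,d(x,y)-\e\,G(x)-\e\,G(y)
\]
attains its maximum on $M_\reg\times M_\reg$, because $\varphi$ is bounded and $G$ is proper. We claim that this maximum is at most $C_0\e/2$. Letting $\e\to0$ then shows that $\varphi$ is $L$-Lipschitz.

Let $(x,y)$ be a maximum point. The claim is clear if $x=y$. Otherwise, by Proposition~\ref{pr:convex}, there is a geodesic $\gamma$ in $M_\reg$ from $x$ to $y$ of length $\ell=d(x,y)$. Let $e_1=\gamma',e_2,e_3$ be a parallel orthonormal frame along it. For small $t$ the curve $\exp_\gamma(te_k)$ has length $\ell$ if $k=1$, and $\ell\cs t$ if $k=2,3$. Evaluate $Z$ at the endpoints of this curve, with their distance replaced by the length of the curve. This can only lower the value, and does not change it at $t=0$. We obtain three smooth functions of $t$, each with a maximum at $0$. The sum of their second derivatives there is
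\[
\Delta\varphi(x)-\Delta\varphi(y)+2\K L\ell-\e\,\Delta G(x)-\e\,\Delta G(y)\le0 .
\]
Since $\K\ge-1$, $\Delta G\le C_0$ and $\psi(x)-\psi(y)\le2L\ell$, it follows that
\[
4\big(\varphi(x)-\varphi(y)\big)=\psi(x)-\psi(y)+\Delta\varphi(x)-\Delta\varphi(y)\le4L\ell+2C_0\e .
\]
As $G\ge0$, this gives $Z(x,y)\le C_0\e/2$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:dirac}}

Let $U=(f,v)\in L^2$ satisfy $\calD U=\mu U$ with $\mu=\pm2i$. Then $U$ is smooth on $M_\reg$ by ellipticity, and
\[
\dv v=\mu f,\qquad \curl v-\n f=\mu v .
\]
Given a real $\psi\in C^\infty_0$, take $\varphi$ from Proposition~\ref{pr:lip}. The vector field
\[
Y=f\,\n\varphi+\mu\,\varphi\,v-v\times\n\varphi
\]
lies in $L^2$, and
\[
\dv Y=\la\n f+\mu v-\curl v,\n\varphi\ra+f\,(\Delta\varphi+\mu^2\varphi)=-f\psi .
\]
Proposition~\ref{pr:stokes}(a) gives $\int f\psi=0$. Since $\psi$ is arbitrary, $f=0$. Now $\curl v=\mu v$, so $\mu\|v\|^2$ is real by Proposition~\ref{pr:stokes}(b), and $v=0$.

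The second assertion follows from von Neumann's criterion \cite[Theorem VIII.3 and its corollary]{RS}: if $A$ is a densely defined symmetric operator and $A^*\pm i$ are both injective, then $A^*$ is the closure of $A$. We apply it to $A=\frac12\calD$ with domain $C_0^\infty$. \qed

\section{Proof of the rigidity theorem}\label{sec:rig}

We first prove Theorem~\ref{thm:coh}. Fix a representative $\omega_0$ of the class as in Proposition~\ref{pr:rep}, and let
\[
\calA=\{\omega_0+Ds:\ s\in C^\infty_0(M_\reg;E)\}.
\]
Each $\omega=(a,b)\in\calA$ has $a$ bounded and $b\in L^2$. By \eqref{eq:closed}, $\Curl a$ and $\Curl b$ also lie in $L^2$.

Put $\lambda=i$ if $\K=-1$ and $\lambda=0$ if $\K=0$, so that $\lambda^2=\K$ and $\bar\lambda=-\lambda$. Let $F=TM_\reg\otimes\C$ in the first case and $F=TM_\reg$ in the second. The map $(u,w)\mapsto w+\lambda u$ from $E$ to $F$ carries $D$ to the flat connection
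\[
\n^\lambda_Xz=\n_Xz+\lambda\,X\times z .
\]
It is an isomorphism when $\K=-1$. It sends $\omega$ to the closed $F$-valued form
\begin{equation}\label{eq:sigma}
\sigma=b+\lambda a,\qquad \Curl\sigma+\lambda\,T\sigma=0 .
\end{equation}
In both geometries, Theorem~\ref{thm:coh} asserts that $\sigma$ is $\n^\lambda$-exact. For this it suffices to show that
\begin{equation}\label{eq:inf}
\inf_{\omega\in\calA}\|\sigma\|=0 .
\end{equation}
Indeed, the integral of $\sigma$ against a closed, compactly supported $F^*$-valued $2$-form is the same for all $\omega\in\calA$, so it vanishes if \eqref{eq:inf} holds. By Poincar\'e duality, $H^1(M_\reg;F)\cong H^2_c(M_\reg;F^*)^*$, the class of $\sigma$ is then zero.

\subsection*{An integral identity}

Let $c$ be a real endomorphism field. Regard $a$ and $c$ as vector-valued $1$-forms, and let $Y$ be the vector field dual to the scalar $2$-form $\la a\wedge c\ra$. The Leibniz rule reads $\dv Y=\la\Curl a,c\ra-\la a,\Curl c\ra$. Since $a$ is bounded, Proposition~\ref{pr:stokes}(a) gives
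\begin{equation}\label{eq:ibp}
\int\la\Curl a,c\ra=\int\la a,\Curl c\ra\qquad\text{whenever } c,\ \Curl c\in L^2 .
\end{equation}
Take $c=b$ and use \eqref{eq:closed}. As $T$ is real and symmetric, we find
\[
\int\la T\sigma,\sigma\ra=\int\big(\la Tb,b\ra-\K\la Ta,a\ra\big)=0 .
\]

Now record the trace and the skew part of $\sigma$ as the pair
\[
\Pi\sigma=\Big(\tr\sigma,\ \sum_ke_k\times\sigma e_k\Big),
\]
where $(e_k)$ is an orthonormal frame. Pointwise,
\[
|\Pi\sigma|^2=|\tr\sigma|^2+\sum_{k<l}|\sigma_{kl}-\sigma_{lk}|^2=|\sigma|^2+\la T\sigma,\sigma\ra .
\]
Hence
\begin{equation}\label{eq:key}
\|\sigma\|=\|\Pi\sigma\|\qquad\text{for every }\omega\in\calA .
\end{equation}

\subsection*{Minimization}

As $\omega$ ranges over $\calA$, the pairs $\Pi\sigma$ form an affine subspace of $L^2$. Let $U=(f,v)$ be the element of least norm in its closure. By \eqref{eq:key}, the infimum in \eqref{eq:inf} is $\|U\|$, so we must show that $U=0$. We claim that
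\begin{equation}\label{eq:eigen}
\calD U=-2\lambda\,U
\end{equation}
in the sense of distributions.

The trace of $\Curl\sigma$ and the divergence of $\sum e_k\times\sigma e_k$ are both equal to $\sum_{j,k}\la(\n_{e_j}\sigma)e_k,e_j\times e_k\ra$, and $\tr T\sigma=2\tr\sigma$. So the trace of \eqref{eq:sigma} says that every pair $\Pi\sigma$ satisfies the first component of \eqref{eq:eigen}. Passing to the limit gives $\dv v=-2\lambda f$.

By minimality, $U$ is orthogonal to the directions of the affine subspace, which are
\[
\Pi(\n^\lambda z)=(\dv z,\ \curl z-2\lambda z),\qquad z\in C^\infty_0(M_\reg;F).
\]
This means that $-\n f+\curl v-2\bar\lambda v=0$. Since $\bar\lambda=-\lambda$, this is the second component of \eqref{eq:eigen}.

\subsection*{The hyperbolic case}

Here \eqref{eq:eigen} reads $\calD U=-2iU$, so $U=0$ by Theorem~\ref{thm:dirac}. Thus $\omega$ is exact, and the deformation is trivial.

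\subsection*{The Euclidean case}

Here $\sigma=b$ and $\calD U=0$. Theorem~\ref{thm:dirac} gives $U_j\in C^\infty_0$ with $U_j\to U$ and $\calD U_j\to0$ in $L^2$. The metric is flat, so $\calD^2=\n^*\n$ and $\|\n U_j\|=\|\calD U_j\|\to0$. Hence $U$ is parallel.

Define a parallel endomorphism field $c$ by $(Tc)X=fX+v\times X$, so that $\la\Pi b,U\ra=\la b,Tc\ra$. For every $\omega\in\calA$, equations \eqref{eq:closed} and \eqref{eq:ibp} give
\[
\int\la\Pi b,U\ra=\int\la Tb,c\ra=-\int\la\Curl a,c\ra=0 .
\]
Letting $\Pi b$ tend to $U$, we obtain $U=0$. This finishes the proof of Theorem~\ref{thm:coh}.

Near a vertex $p$, the map $(u,w)\mapsto w$ restricts to an isomorphism of flat bundles $E_p\to F$. It takes $c_p$ to the class of $b$, so $c_p=0$. That is, the variation of $g_N$ is a Lie derivative $\calL_Xg_N$ on $N_\reg$. The cone points are respected as well. If the variation is chosen to vanish near them, as in the proof of Proposition~\ref{pr:rep}, then $X$ is a Killing field on a punctured disc about each, hence a multiple of $\partial_\theta$, and its flow fixes the cone point. So the link is preserved to first order.

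\subsection*{Polyhedra}

Let $P$ be a compact convex polyhedron in $\HH^3$ or $\R^3$. Consider a first-order motion of its vertices and face planes which preserves the incidences and the dihedral angles. Extend it to a smooth motion of the planes, and let $R_k(t)$ be the reflection in the $k$th plane.

Let $M$ be the double of $P$. Its regular part consists of two copies of the interior of $P$, joined along the open faces. Let $\gamma_{kl}$ be the loop which leaves the first copy through face $k$ and returns through face $l$. These loops generate $\pi_1(M_\reg)$, subject only to the relations $\gamma_{kl}\gamma_{lm}=\gamma_{km}$. So $\gamma_{kl}\mapsto R_k(t)R_l(t)$ is a family of representations, equal to the holonomy at $t=0$, and its derivative is a class in $H^1(M_\reg;E)$.

This class is angle-preserving. If faces $k$ and $l$ share an edge, then $\gamma_{kl}$ is its meridian, and $R_k(t)R_l(t)$ is the rotation about the line of that edge through twice the dihedral angle. This gives (i). Given a vertex $p$, compose the motion with a family of isometries which keeps $p$ fixed. The reflections in the faces through $p$ then fix $p$ to first order, which gives (ii).

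By Theorem~\ref{thm:coh}, after composing with a family of isometries, all the products $R_k(t)R_l(t)$ are stationary in the hyperbolic case, and their linear parts are stationary in the Euclidean case. The axis of a rotation other than the identity depends smoothly on the rotation. So in the hyperbolic case the line of every edge is stationary. The velocity of a vertex is then tangent to all the edges through it, and must vanish. In the Euclidean case the direction of every edge is stationary, and hence so are the angles of the faces. Theorem~\ref{thm:main} is proved. \qed

\end{document}
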